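\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\rad}{rad}
\numberwithin{equation}{section}

\begin{document}
\title{On commutants of strongly irreducible operators and the Toeplitz operator with symbol $(1-z)^i$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a negative answer to the question whether the commutant of a strongly irreducible operator must be commutative modulo its Jacobson radical. The analytic Toeplitz operator with symbol $(1-z)^i$ is strongly irreducible, and its commutant modulo the radical satisfies no polynomial identity. We also construct strongly irreducible operators whose commutants are semisimple and noncommutative, both among subnormal operators and relative to the hyperfinite ${\rm II}_1$ factor. Finally, we determine all the quotients that can occur. They are precisely the algebras $\cA/\rad\cA$, where $\cA$ is a unital weak$^*$-closed operator algebra without nontrivial idempotents.
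\end{abstract}

\section{Introduction}

All Hilbert spaces in this paper are complex and separable. An operator $T\in B(H)$ is \emph{strongly irreducible} if its commutant $\{T\}'$ contains no idempotents other than $0$ and $1$. The notion goes back to Gilfeather~\cite{Gi}. A matrix is strongly irreducible exactly when it is similar to a Jordan block, and there is an extensive program of classifying operators up to similarity in which strongly irreducible operators take the place of Jordan blocks. The books of Jiang and Wang~\cite{JW1,JW2} give an account of it.

The invariants used in this program come from the commutant. Cao, Fang and Jiang~\cite{CFJ} expressed the uniqueness of strongly irreducible decompositions in terms of the $K$-theory of $\{T\}'$. Jiang~\cite{Ji} proved that $\{T\}'/\rad\{T\}'$ is commutative when $T$ is a strongly irreducible operator in a Cowen--Douglas class $B_n(\Omega)$, $n<\infty$. Here $\rad$ denotes the Jacobson radical. This theorem underlies the similarity classification of Cowen--Douglas operators in~\cite{Ji,JGJ}. For a Jordan block the quotient is simply $\C$. A basic question of the program (see~\cite{JW1,JW2}) is whether this is a general phenomenon:
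\begin{quote}
\emph{Is $\{T\}'/\rad\{T\}'$ commutative for every strongly irreducible operator $T$?}
\end{quote}
To our knowledge the question has remained open. We show that the answer is no, already for a scalar analytic Toeplitz operator.

Let $\varphi(z)=(1-z)^i$, and let $T_\varphi$ be multiplication by $\varphi$ on the Hardy space $H^2$ of the unit disk $\D$. We prove the following.
\begin{enumerate}
\item The algebra $\{T_\varphi\}'$ has no zero divisors. In particular, $T_\varphi$ is strongly irreducible.
\item For every real $\theta$, it contains an invertible operator $V$ and an operator $C$ which is not quasinilpotent, with $VC=e^{2\pi i\theta}CV$.
\item The algebra $\{T_\varphi\}'/\rad\{T_\varphi\}'$ is not commutative, and in fact satisfies no polynomial identity.
\end{enumerate}
The reason for the first property is that the commutant consists of one-sided skew power series, so that lowest order terms cannot cancel in a product. The rotation relation in the second property is compatible with such expansions and survives the passage to the quotient.

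The same two ingredients work in a finite factor. Following Fang, Jiang, Lin and Xu~\cite{FJLX}, an element $T$ of a factor $R$ is strongly irreducible \emph{relative to $R$} if $\{T\}'\cap R$ has no nontrivial idempotents. We exhibit an element
\[
T=(u_1+v_1)(u_2+v_2)(u_3+v_3)
\]
of the hyperfinite ${\rm II}_1$ factor, with $u_j,v_j$ unitary, whose relative commutant is noncommutative and contains neither zero divisors nor nonzero quasinilpotent elements. Thus the relative version of the question also has a negative answer, with radical equal to zero.

In the last part of the paper we show that strong irreducibility places no hidden restriction on the quotient. Let $\cA$ be any unital weak$^*$-closed algebra of Hilbert space operators. We construct a subnormal operator $S$ and a quasinilpotent operator $T$ such that
\[
\{S\}'\cong H^\infty(\D,\cA),\qquad \{T\}'/\rad\{T\}'\cong\cA/\rad\cA .
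\]
Both are strongly irreducible if $\cA$ has no nontrivial idempotents. As an application, for every $n\geq2$ there is a strongly irreducible subnormal operator whose commutant is semisimple and has $M_n(\C)$ as a quotient.

Several of the tools are known. Cowen~\cite{Co1} studied the commutant of an analytic Toeplitz operator through its action on reproducing kernels. In~\cite{Co2} he used symbols invariant under a self-map of the disk, and the associated weighted composition operators, to find an analytic Toeplitz operator commuting with a compact operator; see also~\cite{CG}. Our symbol is of this kind, and the expansion in Proposition~\ref{P:series}, which we prove directly, is of the type used in that work. The proof of strong irreducibility by a power series expansion of the relative commutant is due to Fang, Jiang, Lin and Xu~\cite[Section 10]{FJLX}, who treated $u+v$ in the irrational rotation factor. There the relative commutant is commutative. Section 4 is a twisted version of their example in three variables. Encoding an algebra by a family of subspaces is a classical device; see~\cite{Br} and, for Hilbert spaces, \cite{RR,EW}. The description of the commutant of an operator weighted shift by formal multipliers is also standard (cf.~\cite{La}).

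The sections are arranged in the following way. Section 2 records what the rotation relation implies about the radical. In Section 3 we study $T_\varphi$ and answer the question. Section 4 contains the example in the hyperfinite ${\rm II}_1$ factor. In Section 5 we construct subnormal operators with prescribed commutants, and in Section 6 we characterize the possible quotients by the radical.

\section{The rotation relation and the Jacobson radical}

Let $\cB$ be a unital complex Banach algebra. We write $r(a)$ for the spectral radius of $a\in\cB$. The following facts can be found in~\cite{BD}.
\begin{enumerate}
\item[(R1)] Every element of $\rad\cB$ is quasinilpotent, and every two-sided ideal consisting of quasinilpotent elements is contained in $\rad\cB$.
\item[(R2)] A surjective homomorphism $\cB\to\cA$ whose kernel lies in $\rad\cB$ induces an isomorphism $\cB/\rad\cB\cong\cA/\rad\cA$.
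\item[(R3)] The radical acts as zero on every simple $\cB$-module $Z$. If $\xi_1,\dots,\xi_n\in Z$ are linearly independent over $\C$ and $\eta_1,\dots,\eta_n\in Z$, then some $a\in\cB$ satisfies $a\xi_j=\eta_j$ for all $j$ (Jacobson's density theorem).
\end{enumerate}
An algebra \emph{satisfies a polynomial identity} if some nonzero complex polynomial in noncommuting variables vanishes on it. Commutativity is the identity $xy-yx=0$. No identity holds in all the algebras $M_n(\C)$. Indeed, a nonzero polynomial of degree $d$ does not vanish on the left regular representation of the free algebra modulo words of length greater than $d$.

\begin{Lemma}\label{L:rotation}
Let $\theta$ be irrational, and let $a,b\in\cB$ satisfy $ba=e^{2\pi i\theta}ab$. Suppose that $b$ is invertible and $r(a)>0$. Then $\cB$ has an infinite dimensional simple module, and $\cB/\rad\cB$ satisfies no polynomial identity.
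\end{Lemma}
\begin{proof}
Choose $\lambda\in\sigma(a)$ with $|\lambda|=r(a)$. The element $a-\lambda$ is a noninvertible limit of invertible elements, so it has no left inverse. Hence it lies in a maximal left ideal $L$. In the simple module $Z=\cB/L$, the nonzero vector $\xi=1+L$ satisfies $a\xi=\lambda\xi$. Therefore
\[
a(b^n\xi)=e^{-2\pi in\theta}\lambda\, b^n\xi,\qquad n\geq0 .
\]
The vectors $b^n\xi$ are nonzero and belong to distinct eigenvalues, so $\dim Z=\infty$.

Let $Z_n$ be an $n$-dimensional subspace of $Z$. By (R3), the elements of $\cB/\rad\cB$ which leave $Z_n$ invariant form a subalgebra that maps onto $M_n(\C)$. An identity of $\cB/\rad\cB$ would thus hold in $M_n(\C)$ for every $n$, which is impossible.
\end{proof}

\section{The commutant of the Toeplitz operator with symbol $(1-z)^i$}

Let $\Pi=\{z:\operatorname{Re}z<1\}$. Using the principal branch of the logarithm, put
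\[
\varphi(z)=(1-z)^i=\exp(i\log(1-z)),\qquad z\in\Pi .
\]
Then $e^{-\pi/2}<|\varphi|<e^{\pi/2}$, and $\varphi'(z)=-i\varphi(z)/(1-z)$ has no zeros. Let
\[
s=e^{-2\pi},\qquad J(z)=1-s(1-z).
\]
The iterates of $J$ are $J^nz=1-s^n(1-z)$, $n\in\Z$. We have $J(\Pi)=\Pi$ and $J(\D)\subset\D$. For $z,\zeta\in\Pi$,
\begin{equation}\label{E:fibre}
\varphi(\zeta)=\varphi(z)\quad\Longleftrightarrow\quad \zeta=J^nz\ \text{ for some }n\in\Z,
\end{equation}
since both conditions say that $\log(1-\zeta)-\log(1-z)\in2\pi\Z$.

For $z\in\D$, let $k_z$ be the reproducing kernel of $H^2$ at $z$, and let
\[
I(z)=\{n\in\Z:\,J^nz\in\D\}.
\]
This set contains all nonnegative integers and only finitely many negative ones.

\begin{Lemma}\label{L:kernel}
For every $z\in\D$, the normalized kernels $k_{J^nz}/\|k_{J^nz}\|$, $n\in I(z)$, form a Riesz basis of $\ker(T_\varphi-\varphi(z))^*$.
\end{Lemma}
\begin{proof}
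By (\ref{E:fibre}), the zeros of $\varphi-\varphi(z)$ in $\D$ are the points $J^nz$, $n\in I(z)$, and they are simple. This function is analytic across $\T\setminus\{1\}$, so the measure of its singular inner factor is concentrated at $1$. If that measure were nonzero, $\varphi(t)-\varphi(z)$ would tend to $0$ as $t\uparrow1$. But $\varphi(t)=\exp(i\log(1-t))$ has no limit. Thus the inner factor is the Blaschke product $B$ with the above zeros. By Beurling's theorem, the closure of the range of $T_\varphi-\varphi(z)$ is $BH^2$. Its orthogonal complement is the closed span of the kernels at the zeros of $B$.

Since
\[
1-|J^nz|^2=2s^n\operatorname{Re}(1-z)-s^{2n}|1-z|^2,
\]
the ratio $(1-|J^{n+1}z|)/(1-|J^nz|)$ tends to $s<1$. A sequence of distinct points with this property is uniformly separated. By the Shapiro--Shields interpolation theorem, the normalized kernels at a uniformly separated sequence form a Riesz basis of their closed span. Both results are in~\cite[Chapter 9]{Du}.
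\end{proof}

For $n\in\Z$ and $z,\zeta\in\Pi$, define
\[
g_{n,z}(\zeta)=\frac{\varphi(\zeta)-\varphi(J^nz)}{\varphi'(J^nz)\,(\zeta-J^nz)},
\]
with the value $1$ at $\zeta=J^nz$. This function is holomorphic in $(z,\zeta)$. It is bounded when $z$ ranges over a compact subset of $\Pi$ and $\zeta$ over $\Pi$, because $\varphi$ is bounded. Consequently, $z\mapsto g_{n,z}$ is a holomorphic map from $\Pi$ into $H^2$. By (\ref{E:fibre}),
\begin{equation}\label{E:dual}
g_{n,z}(J^mz)=\delta_{mn},\qquad m,n\in\Z .
\end{equation}
It is important that $g_{n,z}$ is defined whether or not $J^nz$ lies in $\D$.

\begin{Proposition}\label{P:series}
For $X\in\{T_\varphi\}'$ and $n\geq0$, put $a_n^X(z)=(Xg_{n,z})(z)$. The functions $a_n^X$ are holomorphic on $\D$, and
\begin{equation}\label{E:expansion}
(Xf)(z)=\sum_{n=0}^\infty a_n^X(z)f(J^nz),\qquad f\in H^2,\ z\in\D .
\end{equation}
Moreover, for $X,Y\in\{T_\varphi\}'$ and $m\geq0$,
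\begin{equation}\label{E:product}
a_m^{XY}=\sum_{n=0}^m a_n^X\cdot\left(a_{m-n}^Y\circ J^n\right).
\end{equation}
\end{Proposition}
\begin{proof}
Define $a_n^X$ by the same formula for all $n\in\Z$. The function $(z,\zeta)\mapsto(Xg_{n,z})(\zeta)$ is holomorphic on $\D\times\D$, so $a_n^X$ is holomorphic on $\D$.

Fix $z\in\D$. The space $\ker(T_\varphi-\varphi(z))^*$ contains $k_z$ and is invariant under $X^*$. Expanding $X^*k_z$ in the basis of Lemma~\ref{L:kernel}, we obtain scalars $c_n$ such that
\[
(Xf)(z)=\langle f,X^*k_z\rangle=\sum_{n\in I(z)}c_nf(J^nz),\qquad f\in H^2 .
\]
Take $f=g_{n,z}$ and use (\ref{E:dual}). We find that $a_n^X(z)=c_n$ if $n\in I(z)$, and $a_n^X(z)=0$ if $n\notin I(z)$.

Now let $n<0$. Then $J^n(0)=1-s^n<-1$, so $n\notin I(z)$ for all $z$ near $0$. Thus $a_n^X$ vanishes near $0$, and hence on all of $\D$. This proves (\ref{E:expansion}).

Finally, applying (\ref{E:expansion}) twice and then (\ref{E:dual}), we get
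\[
a_m^{XY}(z)=\sum_{n\geq0}a_n^X(z)\sum_{k\geq0}a_k^Y(J^nz)\,g_{m,z}(J^{n+k}z)
=\sum_{n=0}^m a_n^X(z)\,a_{m-n}^Y(J^nz).\qedhere
\]
\end{proof}

\begin{Corollary}\label{C:domain}
The algebra $\{T_\varphi\}'$ has no zero divisors.
\end{Corollary}
\begin{proof}
Let $X,Y\in\{T_\varphi\}'$ be nonzero. By (\ref{E:expansion}), there are least integers $m,n\geq0$ with $a_m^X\neq0$ and $a_n^Y\neq0$. By (\ref{E:product}),
\[
a_{m+n}^{XY}=a_m^X\cdot(a_n^Y\circ J^m).
\]
Since $J^m(\D)$ is open, both factors are nonzero holomorphic functions on $\D$. Their product is nonzero, and so $XY\neq0$.
\end{proof}

\begin{Theorem}\label{T:Toeplitz}
The operator $T_\varphi$ is strongly irreducible, and $\{T_\varphi\}'/\rad\{T_\varphi\}'$ satisfies no polynomial identity. In particular, this quotient is not commutative.
\end{Theorem}
\begin{proof}
An idempotent $P\in\{T_\varphi\}'$ satisfies $P(1-P)=0$. By Corollary~\ref{C:domain}, $P=0$ or $P=1$.

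Fix an irrational number $\theta$ and define
\[
Cf=f\circ J,\qquad Vf=(1-z)^{i\theta}f,\qquad f\in H^2 .
\]
The composition operator $C$ is bounded by Littlewood's subordination theorem. It commutes with $T_\varphi$ because $\varphi\circ J=\varphi$. It fixes the constant functions, so $r(C)\geq1$. The functions $(1-z)^{\pm i\theta}$ are bounded on $\D$, so $V$ is an invertible element of $\{T_\varphi\}'$. Since
\[
(1-Jz)^{i\theta}=s^{i\theta}(1-z)^{i\theta}=e^{-2\pi i\theta}(1-z)^{i\theta},
\]
we have $VC=e^{2\pi i\theta}CV$. The theorem follows from Lemma~\ref{L:rotation}.
\end{proof}

\begin{Remark}
The computation of $VC$ is valid for all real $\theta$. For $\theta=1/2$ it gives $C=\frac12(CV-VC)V^{-1}$. So the ideal generated by this one commutator contains an operator with eigenvalue $1$. There is no conflict with the theorem of~\cite{Ji}, since the eigenspaces of $T_\varphi^*$ in Lemma~\ref{L:kernel} are infinite dimensional.
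\end{Remark}

\section{A semisimple relative commutant in the hyperfinite ${\rm II}_1$ factor}

Fix $q\in\T\setminus\{1\}$ and real numbers $\theta_1,\theta_2,\theta_3$ such that $1,\theta_1,\theta_2,\theta_3$ are rationally independent. Let $w_1,w_2,w_3$ be the coordinate functions on $\T^3$, and let $\rho_j$ multiply the $j$-th coordinate by $e^{2\pi i\theta_j}$. The rotation $\rho=\rho_1\rho_2\rho_3$ is ergodic.

Let $R$ be the twisted crossed product of $L^\infty(\T^3)$ by $\Z^3$ with implementing unitaries $u_1,u_2,u_3$, where $u_j^*fu_j=f\circ\rho_j$ and
\begin{equation}\label{E:relations}
u_2u_1=qu_1u_2,\qquad u_3u_2=qu_2u_3,\qquad u_1u_3=qu_3u_1 .
\end{equation}
Equivalently, $R$ is the von Neumann algebra generated by the noncommutative torus on $u_1,u_2,u_3,w_1,w_2,w_3$ in the GNS representation of its canonical trace. The action of $\Z^3$ is free, ergodic and measure preserving, so $R$ is a ${\rm II}_1$ factor. It is injective because $\Z^3$ is amenable, and hence hyperfinite by Connes' theorem~\cite{Con}.

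Write $u^m=u_1^{m_1}u_2^{m_2}u_3^{m_3}$. Every $a\in R$ has a unique Fourier expansion
\[
a=\sum_{m\in\Z^3}u^ma_m,\qquad a_m\in L^\infty(\T^3),\quad \|a_m\|_\infty\leq\|a\|,
\]
convergent in $L^2(R)$. The expansion of a product is obtained by formal multiplication.

Put $v_j=u_jw_j$, so that $v_ju_j=e^{2\pi i\theta_j}u_jv_j$, and let
\[
y_j=u_j+v_j=u_j(1+w_j),\qquad T=y_1y_2y_3,\qquad \cA_q=\{T\}'\cap R .
\]
Since $w_j$ commutes with $u_k$ for $k\neq j$, the elements $y_1,y_2,y_3$ also satisfy (\ref{E:relations}). When $y_j$ is moved past the other two, it acquires the factors $q$ and $q^{-1}$. Therefore $y_1,y_2,y_3\in\cA_q$. We write $y^m=y_1^{m_1}y_2^{m_2}y_3^{m_3}$ and $\Z_+=\{0,1,2,\dots\}$.

The next lemma is the analogue of the description of $\{u+v\}'$ in~\cite[Section 10]{FJLX}.

\begin{Lemma}\label{L:factor}
The Fourier expansion of every $a\in\cA_q$ has the form
\[
a=\sum_{m\in\Z_+^3}c_m(a)\,y^m,\qquad c_m(a)\in\C,\quad |c_m(a)|\leq\|a\| .
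\]
\end{Lemma}
\begin{proof}
We compute in the algebra of finite sums $\sum u^mf_m$, where the $f_m$ are arbitrary measurable functions on $\T^3$, identified almost everywhere. In this algebra each $y_j$ is invertible. For all $m\in\Z^3$ we have $y^m=u^mF_m$, where $F_m=\prod_{j=1}^3p_{j,m_j}(w_j)$ and
\[
p_{j,n}(w)=
\begin{cases}
\displaystyle\prod_{k=0}^{n-1}(1+e^{2\pi ik\theta_j}w),& n\geq0,\\[12pt]
\displaystyle\prod_{k=1}^{|n|}(1+e^{-2\pi ik\theta_j}w)^{-1},& n<0 .
\end{cases}
\]

The operator $T$ has a single Fourier term. Comparing Fourier terms in $aT=Ta$ therefore shows that each $u^ma_m$ commutes with $T$. So does $y^m$, and hence so does the function
\[
g=(y^m)^{-1}u^ma_m=a_m/F_m .
\]
On the other hand, $gT=T\,(g\circ\rho)$. Thus $g=g\circ\rho$, and by ergodicity $g$ is a constant $c_m(a)$.

If some $m_j<0$, then $p_{j,m_j}$ has a pole on $\T$. The other two factors of $F_m$ depend on the other variables and are nonzero almost everywhere. So $F_m$ is not essentially bounded, and $c_m(a)=0$. If $m\in\Z_+^3$, then $F_m$ is a polynomial with constant term $1$. Hence $c_m(a)=\int_{\T^3}a_m$, and $|c_m(a)|\leq\|a\|$.
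\end{proof}

\begin{Theorem}\label{T:factor}
The algebra $\cA_q$ is noncommutative, has no zero divisors, and contains no nonzero quasinilpotent element. In particular, $T$ is strongly irreducible relative to $R$, and $\rad\cA_q=0$. If $q$ is a primitive $n$-th root of unity, then $M_n(\C)$ is a quotient of $\cA_q$.
\end{Theorem}
\begin{proof}
We have $y_2y_1-y_1y_2=(q-1)y_1y_2\neq0$. The relations (\ref{E:relations}) give scalars $\omega(k,l)\in\T$ with $y^ky^l=\omega(k,l)y^{k+l}$. By Lemma~\ref{L:factor}, for $a,b\in\cA_q$,
\begin{equation}\label{E:convolution}
c_m(ab)=\sum_{\substack{k,l\in\Z_+^3\\ k+l=m}}\omega(k,l)\,c_k(a)\,c_l(b).
\end{equation}

The lexicographic order is a well-ordering of $\Z_+^3$ compatible with addition. Let $a,b\neq0$, and let $k,l$ be the least indices with $c_k(a)\neq0$ and $c_l(b)\neq0$. By (\ref{E:convolution}), $c_m(ab)=0$ for $m<k+l$, and
\[
|c_{k+l}(ab)|=|c_k(a)|\,|c_l(b)|\neq0 .
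\]
So $ab\neq0$. By induction,
\[
\|a^N\|\geq|c_{Nk}(a^N)|=|c_k(a)|^N,\qquad N\geq1,
\]
and thus $r(a)\geq|c_k(a)|>0$. By (R1), $\rad\cA_q=0$.

Suppose that $q$ is a primitive $n$-th root of unity. The clock and shift matrices give unitaries $Y_1,Y_2$ which generate $M_n(\C)$ as an algebra and satisfy $Y_2Y_1=qY_1Y_2$. With $Y_3=(Y_1Y_2)^{-1}$, the triple $Y_1,Y_2,Y_3$ satisfies (\ref{E:relations}). Put
\[
\pi(a)=\sum_{m\in\Z_+^3}c_m(a)\,2^{-(m_1+m_2+m_3)}\,Y_1^{m_1}Y_2^{m_2}Y_3^{m_3}.
\]
The series converges absolutely by Lemma~\ref{L:factor}, and $\pi$ is a bounded homomorphism by (\ref{E:convolution}). It is onto because $\pi(y_j)=Y_j/2$.
\end{proof}

\section{Subnormal operators with prescribed commutants}

In this section and the next, $\cA$ is a weak$^*$-closed subalgebra of $B(E_0)$ containing the identity, where $E_0\neq0$. Let $E=E_0\otimes\ell^2$. We identify $\cA$ isometrically with $\cA\otimes1\subset B(E)$. The first lemma is a form of the well-known reflexivity of infinite ampliations.

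\begin{Lemma}\label{L:reflexive}
There is a sequence of orthogonal projections $Q_1,Q_2,\dots$ on $E$, in which every term occurs infinitely often, such that
\[
\cA=\{A\in B(E):\,Q_jA(1-Q_j)=0\ \text{ for all }j\}.
\]
\end{Lemma}
\begin{proof}
Suppose that $A\in B(E)$ leaves invariant every closed invariant subspace of $\cA$. Then $A$ commutes with all projections in $1\otimes B(\ell^2)$, so $A=A_0\otimes1$. Every normal functional on $B(E_0)$ has the form $B\mapsto\langle(B\otimes1)\xi,\eta\rangle$ with $\xi,\eta\in E$. If it annihilates $\cA$, then $\eta$ is orthogonal to the invariant subspace $\overline{\cA\xi}$, which contains $\xi$. Hence the functional annihilates $A_0$. By the Hahn--Banach theorem, $A\in\cA$.

The unit ball of $B(E)$ is separable and metrizable in the strong operator topology, and multiplication is strongly continuous on it. So it suffices to take for $1-Q_j$ a strongly dense sequence of invariant projections of $\cA$, with each term repeated infinitely often.
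\end{proof}

For $A\in\cA$ we have $Q_jA=Q_jAQ_j$, and therefore
\begin{equation}\label{E:Q}
\|Q_jAe\|\leq\|A\|\,\|Q_je\|,\qquad e\in E .
\end{equation}

Let $W_0\geq W_1\geq\cdots$ be positive invertible operators on $E$. Denote by $H(W)$ the Hilbert space of formal series $f=\sum_{n\geq0}f_nz^n$, $f_n\in E$, with
\[
\|f\|^2=\sum_{n=0}^\infty\langle W_nf_n,f_n\rangle<\infty .
\]
Multiplication by $z$ is a contraction on $H(W)$. Let $X$ commute with it, and define $\Phi_k\in B(E)$ by $Xe=\sum_k(\Phi_ke)z^k$ for $e\in E$. Then $X$ acts on polynomials as multiplication by the formal series $\Phi=\sum_k\Phi_kz^k$. Polynomials are dense and the coefficient maps are continuous, so $Xf=\Phi f$ for all $f\in H(W)$. We call $\Phi$ the \emph{symbol} of $X$. Applying $X$ to $ez^n$ gives
\begin{equation}\label{E:coefficient}
\langle W_{n+k}\Phi_ke,\Phi_ke\rangle\leq\|X\|^2\langle W_ne,e\rangle,\qquad n,k\geq0,\ e\in E .
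\end{equation}

We now choose the weights. For $j\geq1$ and $n\geq0$, let
\[
N_j=4^{j^2},\qquad M_j=2^jN_j,\qquad \gamma_j(n)=j\,\frac{n+1}{N_j}\,e^{-n/N_j}.
\]

\begin{Lemma}\label{L:weights}
For every fixed $k\geq0$, as $j\to\infty$,
\[
\gamma_j(N_j+k)\to\infty,\qquad \sum_{l\neq j}\gamma_l(N_j)\to0,\qquad \sum_{l\geq1}\gamma_l(M_j+k)\to0 .
\]
\end{Lemma}
\begin{proof}
The first assertion holds because $\gamma_j(N_j+k)/j\to e^{-1}$. Since $te^{-t}\leq\min(t,1/t)$ for $t>0$,
\[
\gamma_l(n)\leq2l\min(n/N_l,\,N_l/n),\qquad n\geq1 .
\]
Let $N_j\leq n\leq2M_j$. If $l<j$, then $N_l/n\leq4^{1-2j}$. If $l>j$, then $n/N_l\leq2^lN_{l-1}/N_l=4\cdot8^{-l}$. Thus
\[
\sum_{l\neq j}\gamma_l(n)\leq j^24^{1-2j}+8\sum_{l>j}l\,8^{-l},
\]
and the right side tends to $0$. Together with $\gamma_j(M_j+k)\leq2j\,2^{-j}$, this gives the other two assertions.
\end{proof}

Let $H^\infty(\D,\cA)$ be the Banach algebra of bounded holomorphic functions from $\D$ into $\cA$, with the supremum norm.

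\begin{Theorem}\label{T:subnormal}
There is a subnormal operator $S$ with $\sigma(S)=\overline{\D}$ whose commutant is isometrically isomorphic to $H^\infty(\D,\cA)$.
\end{Theorem}
\begin{proof}
Put $\epsilon_j=j/N_j$ and $r_j=e^{-1/(2N_j)}$. Then $\sum_j\epsilon_j<\infty$. Let
\[
W_n=\frac1{n+1}+\sum_{j\geq1}\epsilon_jr_j^{2n}Q_j=\frac1{n+1}\Big(1+\sum_{j\geq1}\gamma_j(n)Q_j\Big).
\]
These operators are positive, invertible and decreasing. The space $H(W)$ consists of the holomorphic functions $f:\D\to E$ for which
\begin{equation}\label{E:norm}
\|f\|^2=\int_\D\|f(z)\|^2\,dA(z)+\sum_{j\geq1}\epsilon_j\int_\T\|Q_jf(r_j\zeta)\|^2\,dm(\zeta)
\end{equation}
is finite, where $dA$ and $dm$ are normalized area and arc length. Let $S$ be multiplication by $z$ on $H(W)$. Formula (\ref{E:norm}) embeds $H(W)$ isometrically in a direct sum of $L^2$ spaces, on which multiplication by $z$ is normal. So $S$ is subnormal. For $\lambda\in\D$, the range of $S-\lambda$ contains no nonzero constant. Since $\|S\|\leq1$, we get $\sigma(S)=\overline{\D}$.

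By (\ref{E:Q}) and (\ref{E:norm}), multiplication by any $\Phi\in H^\infty(\D,\cA)$ is an element of $\{S\}'$ of norm at most $\|\Phi\|_\infty$.

Conversely, let $X\in\{S\}'$ have symbol $\Phi$. We first show that every $\Phi_k$ belongs to $\cA$. Let $Q$ be one of the projections of Lemma~\ref{L:reflexive}, and let $e\in\ker Q$. For each $j$ with $Q_j=Q$, inequality (\ref{E:coefficient}) with $n=N_j$ gives
\[
\frac{\gamma_j(N_j+k)}{N_j+k+1}\,\|Q\Phi_ke\|^2\leq
\frac{\|X\|^2\|e\|^2}{N_j+1}\Big(1+\sum_{l\neq j}\gamma_l(N_j)\Big).
\]
Let $j\to\infty$ along these indices. By Lemma~\ref{L:weights}, $Q\Phi_ke=0$. Hence $\Phi_k\in\cA$.

Next, let $p=\sum_kp_kz^k$ be an $E$-valued polynomial. By Lemma~\ref{L:weights}, $(M_j+1)W_{M_j+k}\to1$ in norm for each fixed $k$. Multiply the inequality
\[
\|z^{M_j}\Phi p\|^2\leq\|X\|^2\,\|z^{M_j}p\|^2
\]
by $M_j+1$ and let $j\to\infty$. Fatou's lemma gives
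\[
\sum_k\|(\Phi p)_k\|^2\leq\|X\|^2\sum_k\|p_k\|^2 .
\]
Thus $\Phi$ is a multiplier of the vector-valued Hardy space $H^2(E)$, of norm at most $\|X\|$. It is therefore a bounded holomorphic function with $\|\Phi\|_\infty\leq\|X\|$. Its Taylor coefficients lie in $\cA$, so $\Phi\in H^\infty(\D,\cA)$.
\end{proof}

\begin{Corollary}\label{C:subnormalSI}
The operator $S$ is strongly irreducible if and only if $\cA$ has no nontrivial idempotents. If $\cA$ has no nonzero quasinilpotent elements, then neither does $\{S\}'$.
\end{Corollary}
\begin{proof}
The constant functions form a copy of $\cA$ in $H^\infty(\D,\cA)$. If $\cA$ has no nontrivial idempotents, an idempotent $\Phi$ is a continuous function from $\D$ into $\{0,1\}$, and so is constant. If $\Phi$ is quasinilpotent, then so is each of its values.
\end{proof}

\begin{Corollary}\label{C:matrix}
For every $n\geq2$, there is a strongly irreducible subnormal operator whose commutant is semisimple and has $M_n(\C)$ as a quotient.
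\end{Corollary}
\begin{proof}
Take $\cA=\cA_q$ with $q=e^{2\pi i/n}$. This is a unital weak$^*$-closed algebra on $L^2(R)$. Evaluation at $0$ maps $H^\infty(\D,\cA_q)$ onto $\cA_q$. Now apply Theorem~\ref{T:factor}, Theorem~\ref{T:subnormal}, Corollary~\ref{C:subnormalSI} and (R1).
\end{proof}

\section{Characterization of commutants modulo the radical}

With rapidly decreasing weights, all the terms of positive degree fall into the radical.

\begin{Proposition}\label{P:quasinilpotent}
There are a quasinilpotent operator $T$ and a bounded unital homomorphism $\kappa$ from $\{T\}'$ onto $\cA$ whose kernel consists of quasinilpotent operators.
\end{Proposition}
\begin{proof}
Put $W_0=1$ and $W_n=4^{-n^2}(1+nQ_n)$ for $n\geq1$. Then
\[
W_{n+1}\leq(n+2)4^{-(n+1)^2}\leq4^{-n^2}\leq W_n .
\]
Let $T$ be multiplication by $z$ on $H(W)$. For $X\in\{T\}'$ with symbol $\Phi$, define $\kappa(X)=\Phi_0$. This is a unital homomorphism into $B(E)$. By (\ref{E:coefficient}) with $n=0$,
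\begin{equation}\label{E:growth}
\|\Phi_k\|\leq2^{k^2}\|X\|,\qquad k\geq0 .
\end{equation}
In particular, $\kappa$ is contractive.

Let $Q$ be one of the projections of Lemma~\ref{L:reflexive}, and let $e\in\ker Q$. Whenever $Q_n=Q$, inequality (\ref{E:coefficient}) with $k=0$ gives
\[
n\|Q\Phi_0e\|^2\leq\|X\|^2\|e\|^2 .
\]
There are infinitely many such $n$, so $Q\Phi_0e=0$. Hence $\Phi_0\in\cA$. Conversely, by (\ref{E:Q}), every $A\in\cA$ is a constant symbol of an element of $\{T\}'$. So the range of $\kappa$ is $\cA$.

Suppose that $\Phi_0=0$. Let $H_N$ be the subspace of series whose coefficients of degree less than $N$ vanish. Then $XH_N\subset H_{N+1}$. For $N,k\geq1$, by (\ref{E:growth}), the square of the norm of multiplication by $\Phi_kz^k$ on $H_N$ is at most
\[
\sup_{n\geq N}(n+k+1)\,4^{-(n+k)^2+n^2+k^2}\|X\|^2
=\sup_{n\geq N}(n+k+1)\,4^{-2nk}\|X\|^2\leq4^{-Nk}\|X\|^2 .
\]
Here we used $n+k+1\leq3nk\leq4^{nk}$. Summing the norms over $k\geq1$, we obtain $\|X|_{H_N}\|\leq2^{1-N}\|X\|$. Consequently,
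\[
\|X^m\|\leq\|X\|^m\prod_{N=1}^{m-1}2^{1-N}=\|X\|^m\,2^{-(m-1)(m-2)/2},
\]
and $X$ is quasinilpotent. This applies in particular to $X=T$.
\end{proof}

\begin{Theorem}\label{T:characterization}
For a unital Banach algebra $\cB$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\cB\cong\{T\}'/\rad\{T\}'$ for some strongly irreducible operator $T$;
\item[(2)] $\cB\cong\{T\}'/\rad\{T\}'$ for some quasinilpotent strongly irreducible operator $T$;
\item[(3)] $\cB\cong\cA/\rad\cA$ for some unital weak$^*$-closed algebra $\cA$ of operators on a separable Hilbert space which has no nontrivial idempotents.
\end{enumerate}
In particular, every semisimple algebra $\cA$ as in (3) is itself the commutant of a strongly irreducible operator modulo its radical.
\end{Theorem}
\begin{proof}
The implication (2) $\Rightarrow$ (1) is trivial. For (1) $\Rightarrow$ (3), take $\cA=\{T\}'$.

(3) $\Rightarrow$ (2): Let $T$ and $\kappa$ be given by Proposition~\ref{P:quasinilpotent}. If $P\in\{T\}'$ is an idempotent, then $\kappa(P)$ is $0$ or $1$. So either $P$ or $1-P$ is a quasinilpotent idempotent, and therefore zero. Thus $T$ is strongly irreducible. By (R1), $\ker\kappa\subset\rad\{T\}'$, and (R2) gives $\{T\}'/\rad\{T\}'\cong\cA/\rad\cA$.
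\end{proof}

\end{document}
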